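\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the cascade of cellular instabilities\\
for viscous shock waves in a duct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zumbrun showed that when a planar viscous shock violates the refined
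stability condition, the same shock in a wide periodic duct undergoes a
cascade of transverse Hopf bifurcations. His proof rests on the bifurcation
theory of Texier and Zumbrun, and through it on pointwise Green function
bounds. We give a short proof that uses neither. An $L^2$ estimate on the
difference between a solution and its translates shows that every nearby
time-periodic solution travels rigidly across the duct. What remains is an
elliptic problem of the kind studied by Monteiro, which we solve with the
ordinary Implicit Function Theorem. This recovers the cascade together with
$C^1$ dependence on amplitude, exponential localization, and uniqueness.
\end{abstract}

\section{Introduction}

Shock and detonation fronts moving down a duct often lose their planar shape
and develop a pattern that oscillates in time. The onset of these ``cellular''
instabilities has been studied by asymptotic expansion \cite{MR}, by
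numerical normal modes analysis \cite{KS}, and by bifurcation theory
\cite{TZ1,Mo,PYZ}. Zumbrun \cite{Z2} traced one source of them to failure of
the \emph{refined stability condition} of \cite{ZS,BSZ}, the viscous
correction to Majda's inviscid condition \cite{Ma}. The main theorem of
\cite{Z2} says that in a wide duct this failure produces Hopf bifurcations at
transverse wave numbers $1,2,3,\dots$ in succession. The difficulty is that
the essential spectrum of the linearized operator reaches the origin, so the
classical Hopf theorem does not apply. In \cite{Z2} this is overcome by appeal
to \cite{TZ1,TZ2}, where a return map is analyzed by means of pointwise
bounds and cancellation estimates for the Green function.

In this paper we prove the theorem directly. We start from the same standard
properties of the Evans function as \cite{Z2}, recorded as (E1)--(E3) below.
No Hopf theorem, solution operator, or invariant manifold is used. The key
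observation is that the absence of a spectral gap affects just one space-time
Fourier mode of a periodic solution, its mean, and that this mode cancels when
the solution is compared with its own translates.

\subsection{Equations and assumptions}

On the duct $\cC:=\R\times(\R/2M\Z)$, consider the family of systems
\begin{equation}\label{sys}
u_t+F^1(\eps,u)_{x_1}+F^2(\eps,u)_{x_2}=\Delta_xu,\qquad u\in\R^n,
\end{equation}
with $\eps$ near $0$. Let $\bar u^\eps(x_1)$ be standing planar shocks with
limits $u^\eps_\pm$ at $\pm\infty$, so that $\bar u^\eps$ solves
\begin{equation}\label{ode}
u'=F^1(\eps,u)-F^1(\eps,u_-^\eps).
\end{equation}
Set $A^j:=F^j_u(\eps,\bar u^\eps(x_1))$, with limits $A^j_\pm$. The setting is
that of \cite{Z2}:

\medskip
(H0) $F^j\in C^2$, and $\eps\mapsto\bar u^\eps\in L^\infty(\R)$ is $C^1$.

\smallskip
(H1) The eigenvalues of $A^1_\pm$ are real, distinct, and nonzero. Those of
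every real linear combination of $A^1_\pm$ and $A^2_\pm$ are real and
semisimple.

\smallskip
(H2) The connection $\bar u^\eps$ of \eqref{ode} is transverse and unique up
to translation. The stable subspace of $A^1_+$ and the unstable subspace of
$A^1_-$ have total dimension $n+1$.
\medskip

On functions $e^{i\xi x_2}w(x_1)$, the linearization about $\bar u^\eps$ acts
by
\[
L_\xi(\eps)w:=w''-(A^1w)'-i\xi A^2w-\xi^2w .
\]
This is a bounded operator $H^1(\R)\to H^{-1}(\R)$, of class $C^1$ in
$(\eps,\xi)$, and $L_{-\xi}$ is its complex conjugate. Let $\xi\in\R$,
$\Re\lambda\ge0$, and $(\xi,\lambda)\neq(0,0)$. By (H1), the limiting symbols
$\lambda+\zeta^2+\xi^2+i(\zeta A^1_\pm+\xi A^2_\pm)$ are invertible for all
real $\zeta$. The theory of asymptotically constant ordinary differential
operators \cite{He,AGJ,S} therefore gives:

\medskip
(E1) At such points $\lambda-L_\xi$ is Fredholm of index zero, and its null
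functions and those of its adjoint decay exponentially. The \emph{Evans
function} $D^\eps(\xi,\cdot)$ is analytic near $\lambda$, and its zeros are the
eigenvalues of $L_\xi(\eps)$, counted with algebraic multiplicity.

\subsection{Bifurcation conditions}

Fix $\eps_0$, a spatial frequency $\xi>0$, and a temporal frequency
$\Omega_0\ne0$. We use one crossing condition and two nonresonance conditions.

\medskip
(C1) $i\Omega_0$ is a simple zero of $D^{\eps_0}(\xi,\cdot)$, and the
eigenvalue $\lambda(\eps)$ of $L_\xi(\eps)$ continuing it satisfies
$\Re\lambda'(\eps_0)>0$.

\smallskip
(C2) $D^{\eps_0}(m\xi,im\Omega_0)\neq0$ for $m=2,3,\dots$.

\smallskip
(C3) $D^{\eps_0}(\xi',i\Omega')\neq0$ for all $(\xi',\Omega')\in\R^2$ other
than $(0,0)$ and $\pm(\xi,\Omega_0)$.
\medskip

A \emph{transverse wave} is a solution $u=U(x_1,\xi x_2+\Omega t)$ of
\eqref{sys} with $U(x_1,y)$ defined on $\R\times\T$, $\T:=\R/2\pi\Z$. Its
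profile satisfies
\begin{equation}\label{tw}
\Omega U_y+F^1(\eps,U)_{x_1}+\xi F^2(\eps,U)_y=U_{x_1x_1}+\xi^2U_{yy}.
\end{equation}
The width $M$ does not appear here; the wave fits the duct whenever
$\xi\in(\pi/M)\Z$.

For $\eta\ge0$, let $X_\eta$ be the Banach space of $\R^n$-valued functions on
$\R\times\T$ with norm $|v|_{X_\eta}:=|\cosh(\eta x_1)v|_{L^2\cap L^\infty}$.
Let $\phi$ be an eigenfunction of $L_\xi(\eps_0)$ for $i\Omega_0$, and put
$\Phi:=2\Re(\phi(x_1)e^{iy})$. The next two propositions are proved in
Section~\ref{s:bif}.

\begin{proposition}\label{p:exist}
Assume {\rm (H0)--(H2), (C1), (C2)}, and let $\eta>0$ be small. There is a
$C^1$ curve $a\mapsto(\eps(a),\Omega(a),V(a))\in\R^2\times X_\eta$, defined
near $a=0$ and equal there to $(\eps_0,\Omega_0,\Phi)$, such that
\[
U^a:=\bar u^{\eps(a)}+aV(a)
\]
is a classical solution of \eqref{tw} with $(\eps,\Omega)=(\eps(a),\Omega(a))$.
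For $a\ne0$ its least period in $y$ is $2\pi$.

Moreover, for some $\theta_0>0$, every solution of \eqref{tw} with
$U-\bar u^\eps\in L^2$ and
\begin{equation}\label{near}
|\eps-\eps_0|+|\Omega-\Omega_0|+|U-\bar u^\eps|_{L^\infty}<\theta_0
\end{equation}
is a translate either of $\bar u^\eps$ or of some $U^a$ with $a>0$ and
$(\eps,\Omega)=(\eps(a),\Omega(a))$.
\end{proposition}

We prove uniqueness among all classical solutions of \eqref{sys} of the form
\begin{equation}\label{class}
\begin{gathered}
u(x,t)=\bu(x-\sigma t,t),\qquad \bu(\cdot,t+T)=\bu(\cdot,t),\\
\sigma\in\R^2,\qquad 0<T\le T_{\max},\qquad
\bu-\bar u^\eps\in L^2(\cC\times[0,T]).
\end{gathered}
\end{equation}

\begin{proposition}\label{p:rigid}
Assume {\rm (H0)--(H2), (C3)}, and $\xi\in(\pi/M)\Z$. Given $T_{\max}>0$ and
$\kappa>0$, there is $\theta_1>0$ such that every solution \eqref{class} with
$|\eps-\eps_0|+|\bu-\bar u^\eps|_{L^\infty}<\theta_1$ is a transverse wave
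$U(x_1,\xi x_2+\Omega t)$ with $|\Omega-\Omega_0|<\kappa$ and
$U-\bar u^\eps\in L^2$.
\end{proposition}

\subsection{The refined stability condition and the cascade}

\subsubsection{The inviscid condition}

The \emph{Lopatinski determinant} is
\[
\Delta^\eps(\xi,\lambda):=
\det\big(\mathcal R^-,\ \mathcal R^+,\ \lambda[u]+i\xi[F^2]\big).
\]
Here brackets denote jumps across the shock, $\mathcal R^-$ is a basis of the
stable subspace of $(\lambda+i\xi A^2_-)(A^1_-)^{-1}$, and $\mathcal R^+$ is a
basis of the unstable subspace of $(\lambda+i\xi A^2_+)(A^1_+)^{-1}$. The
determinant is defined for $\Re\lambda>0$, is extended to $\Re\lambda=0$ by
continuity, and is positively homogeneous of degree one. We assume that the
inviscid shock is weakly stable and carries one surface wave:

\medskip
(B1) For small $\eps$, $\Delta^\eps(\xi,\lambda)\ne0$ when $\xi\in\R$ and
$\Re\lambda>0$. The imaginary zeros of $\Delta^\eps(1,\cdot)$ form a single
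continuous branch $i\tau_*(\eps)\ne0$ of simple zeros, away from the
singularities of $\Delta^\eps$.

\subsubsection{The viscous correction}

The refined condition is formulated by means of the low-frequency expansion
of Zumbrun and Serre \cite{ZS}; see also \cite{Z1,BSZ}. We take this expansion
in the form in which \cite{Z2} uses it for a smoothly varying family of
shocks. The transversality constant $\gamma(\eps)$ is continuous, and is
nonzero by (H2).

\medskip
(E2) The function $\xi^{-1}D^\eps(\xi,\xi z)$, $\xi>0$, extends to a function
$d(\eps,\xi,z)$ near $(0,0,i\tau_*(0))$ that is $C^1$ in all variables and
holomorphic in $(\xi,z)$, with $d(\eps,0,z)=\gamma(\eps)\Delta^\eps(1,z)$.

\smallskip
(E3) On $\xi\in\R$, $\Re\lambda\ge0$, the function $\Delta^\eps(\xi,\lambda)$
is continuous in all variables, and
$D^\eps=\gamma(\eps)\Delta^\eps+o(|(\xi,\lambda)|)$ at the origin, uniformly in
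small $\eps$.

\begin{lemma}\label{l:branch}
Assume {\rm (H0)--(H2), (B1)}. There is $c>0$ such that, for small $\eps$ and
small $\xi>0$, the function $D^\eps(\xi,\cdot)$, extended as in {\rm (E2)}, has
exactly one zero in the disc $|\lambda-i\xi\tau_*(0)|\le c\xi$. This zero is
simple and has the form
\begin{equation}\label{branch}
\lambda_*(\eps,\xi)=i\tau_*(\eps)\xi+\xi^2q(\eps,\xi),\qquad
q(\eps,\xi)=-\beta(\eps)+\delta(\eps)\xi+O(\xi^2),
\end{equation}
where $q$ is analytic in $\xi$ near $0$ and $\tau_*$, $q$, $q_\xi$ are $C^1$.
\end{lemma}

\begin{proof}
By (B1) and (E2), $d=0$ and $d_z\ne0$ at $(0,0,i\tau_*(0))$. The nearby zeros
of $d$ therefore form a $C^1$ graph $z=Z(\eps,\xi)$, holomorphic in $\xi$,
with $Z(\eps,0)=i\tau_*(\eps)$. Put $\lambda_*:=\xi Z$ and
$q:=(Z(\eps,\xi)-Z(\eps,0))/\xi$. Cauchy's formula in $\xi$ shows that $q$ and
$q_\xi$ are $C^1$.
\end{proof}

Expansion \eqref{branch} defines $\beta$ and $\delta$. The refined stability
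condition is $\Re\beta\ge0$.

\subsubsection{Bifurcation in a duct}

We suppose that the refined condition is lost at $\eps=0$, and that no other
instability is present there. The labels are those of \cite{Z2}, whose further
hypothesis (B3), $\delta(0)\ne0$, will not be needed.

\medskip
(B2) $\Re\beta(0)=0$ and $\Re\beta'(0)<0$.

\smallskip
(B4) $D^0$ has no zeros with $\xi\in\R$, $\Re\lambda\ge0$ outside any
sufficiently small ball about the origin.

\begin{corollary}\label{c:cross}
Assume {\rm (H0)--(H2), (B1), (B2), (B4)}. On some interval $[0,\xi_0]$ there
are $C^1$ functions $\cE$ and $\Omega_*$, with $\cE$ and $|\Omega_*|$ strictly
increasing and
\begin{equation}\label{slopes}
\cE(0)=\Omega_*(0)=0,\qquad \cE'(0)=\frac{\Re\delta(0)}{\Re\beta'(0)},\qquad
\Omega_*'(0)=\tau_*(0),
\end{equation}
such that {\rm (C1)--(C3)} hold for each $\xi\in(0,\xi_0]$ with
$\eps_0=\cE(\xi)$ and $\Omega_0=\Omega_*(\xi)$.
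\end{corollary}

\begin{proof}
Put $h:=\Re q$ for real $\xi$, so that $\Re\lambda_*=\xi^2h$. By (B2),
$h(0,0)=0<h_\eps(0,0)$. Near the origin the zero set of $h$ is thus a $C^1$
graph $\eps=\cE(\xi)$. Setting $\Omega_*(\xi):=\Im\lambda_*(\cE(\xi),\xi)$, we
obtain \eqref{slopes}, the monotonicity of $|\Omega_*|$, and (C1).

By (B4), $h(0,\xi)<0$ for small $\xi>0$. Analyticity gives
$h(0,\xi)=-b\xi^p+O(\xi^{p+1})$ with $b>0$ and $p\ge1$. Hence
$\cE(\xi)=O(\xi^p)$ and
\[
h_\xi(\cE(\xi),\xi)=-pb\,\xi^{p-1}+O(\xi^p)<0 .
\]
So $\cE'=-h_\xi/h_\eps>0$ for small $\xi>0$.

Fix $\rho>0$ so small that these conclusions and Lemma~\ref{l:branch} hold for
spatial frequencies in $(0,\rho]$. For small $\eps$, the operator
$i\Omega'-L_{\xi'}(\eps)$ is invertible whenever $|(\xi',\Omega')|\ge\rho$. For
large frequencies this is Lemma~\ref{l:modes}(a) below. On the remaining
compact set it follows from (B4) and (E1), since invertibility is an open
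condition. Only frequencies with $0<|(\xi',\Omega')|<\rho$ remain to be
considered.

Let $\eps=\cE(\xi)$ with $\xi>0$ small, and let $K$ be the double cone
$|\Omega'-\tau_*(0)\xi'|\le c|\xi'|$. Suppose that $D^\eps(\xi',i\Omega')=0$
at one of the remaining points of $K$. By conjugation we may take $\xi'>0$.
Then $i\Omega'=\lambda_*(\eps,\xi')$, so $\cE(\xi')=\eps=\cE(\xi)$, and
therefore $(\xi',\Omega')=(\xi,\Omega_*(\xi))$. Since $K$ contains all
multiples of $(\xi,\Omega_*(\xi))$, this proves (C2).

Outside $K$ we have $|\Delta^\eps(\xi',i\Omega')|\ge|(\xi',\Omega')|/C$. This
follows from (B1), the identity
$\Delta^\eps(0,\lambda)=\lambda\Delta^\eps(0,1)$, continuity, and homogeneity.
If $\rho$ was chosen small enough, (E3) excludes zeros there as well, which
proves (C3).
\end{proof}

We can now prove the main theorem of \cite{Z2}. Parts (ii) and (iii) spell out
what that paper means by a Hopf bifurcation.

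\begin{theorem}\label{t:main}
Assume {\rm (H0)--(H2), (B1), (B2), (B4)}. For $\eps_{\max}>0$ sufficiently
small and $M$ sufficiently large, there are parameter values
$0<\eps_1<\dots<\eps_N\le\eps_{\max}$ and periods $T_1>\dots>T_N$, with $N$
comparable to $M$ and
\begin{equation}\label{asym}
\eps_k=\Big(\frac{\Re\delta(0)}{\Re\beta'(0)}+o(1)\Big)\frac{\pi k}{M},
\qquad
T_k=(1+o(1))\frac{2M}{|\tau_*(0)|\,k}
\end{equation}
as $k/M\to0$, such that the following hold for each $k$.

{\rm (i)} As $\eps$ increases through $\eps_k$, a conjugate pair of eigenvalues
with wave numbers $\pm k$ crosses into the right half-plane at
$\pm2\pi i/T_k$, with nonzero speed.

{\rm (ii)} For small $a\ge0$ there are $C^1$ functions $\eps(a)$ and $T(a)$,
with $\eps(0)=\eps_k$ and $T(0)=T_k$, and a $C^1$ family of transverse waves
$u^a$ solving \eqref{sys} on $\cC$ with $\eps=\eps(a)$. For $a>0$, $u^a$ has
least period $T(a)$ in $t$ and least period $2M/k$ in $x_2$. For some
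$\eta,C>0$, depending on $k/M$, and all $t$,
\begin{equation}\label{loc}
C^{-1}a\le\sup_{x\in\cC}e^{\eta|x_1|}
\big|u^a(x,t)-\bar u^{\eps(a)}(x_1)\big|\le Ca .
\end{equation}

{\rm (iii)} For any fixed $T_{\max}$, every solution \eqref{class} with
$|\eps-\eps_k|+|\bu-\bar u^\eps|_{L^\infty}$ sufficiently small is a translate
of $\bar u^\eps$, or of some $u^a$ with $\eps=\eps(a)$.
\end{theorem}

\begin{proof}
Take $\eps_{\max}\le\cE(\xi_0)$. For each $k\ge1$ with
$\xi_k:=\pi k/M\le\cE^{-1}(\eps_{\max})$, put
\[
\eps_k:=\cE(\xi_k),\qquad T_k:=2\pi/|\Omega_*(\xi_k)| .
\]
Corollary~\ref{c:cross} gives the ordering, \eqref{asym}, and (i).
Proposition~\ref{p:exist} with $\xi=\xi_k$ gives (ii), with
$u^a:=U^a(x_1,\xi_kx_2+\Omega(a)t)$ and $T(a):=2\pi/|\Omega(a)|$. In
particular, \eqref{loc} follows from $|V(a)-\Phi|_{X_\eta}\le Ca$. For (iii),
apply Proposition~\ref{p:rigid} with $\kappa=\theta_0/2$, and then the last
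assertion of Proposition~\ref{p:exist}.
\end{proof}

\begin{remark}
In \cite{Z2}, uniqueness is stated for perturbations small in the norm
$\sup(1+|x_1|)|\cdot|$. These lie in $L^2$ and are small in $L^\infty$, so
(iii) covers them. Formula \eqref{asym} corrects two misprints in the arXiv
version of \cite{Z2}: the denominator of $\eps_k$ appears there without its
real part, and the period appears as $\tau_*(0)2M/k$. If $\Re\delta(0)=0$, the
proof of Corollary~\ref{c:cross} gives the leading term
$\eps_k\sim b(\pi k/M)^p/|\Re\beta'(0)|$, with $p\ge2$.
\end{remark}

\begin{remark}
Property (E3) enters only through (C3), and hence only in part (iii). Near
glancing directions it depends on continuity of the decaying subspaces at zero
frequency, which is proved in \cite{MeZ} for characteristics of constant
multiplicity. In \cite{Z2} the expansion is quoted and used under (H1) alone.
We do not re-examine it for variable multiplicity, and in that case (iii)
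relies on it just as the argument of \cite{Z2} does. Parts (i) and (ii) need
the expansion only near the surface-wave direction, as in (E2).
\end{remark}

\subsection{Discussion and open problems}

The closest earlier work is that of Monteiro \cite{Mo}. He constructs
transverse waves in $H^2$ as steady solutions in a moving frame, by
Lyapunov--Schmidt reduction. The moving frame, the mode-by-mode estimates, and
the treatment of the mean by one integration and a phase condition are all
found in his paper, and we use them here. A steady construction does not by
itself exclude other time-periodic solutions. For viscous shocks that has been
done by reduction of a period map \cite{TZ1,TZ2,PYZ} or, in one dimension, by
spatial dynamics \cite{SS}. Pogan, Yao, and Zumbrun \cite{PYZ} deduce from the
resulting uniqueness and translation invariance that certain bifurcating
solutions are transverse waves.

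We argue in the opposite order. Proposition~\ref{p:rigid} establishes the
symmetry first, by a linear estimate, so that no time-periodic problem ever
has to be solved. On the steady side we treat the nonlinearity as a flux and
never differentiate it in space. One application of the Implicit Function
Theorem then gives existence, $C^1$ dependence, and exponential decay together,
for $C^2$ fluxes. The division by the amplitude is that of Crandall and
Rabinowitz \cite{CR}, and conjugation by a weak exponential weight is the
device of Combes and Thomas \cite{CT}. Lemma~\ref{l:branch} and the curve
$\cE$ follow \cite{ZS,Z1,Z2}.

Our constants are not uniform as $k/M\to0$, and we say nothing about stability
of the bifurcating waves. Under reflection symmetry (C3) fails, and so does the
conclusion of Proposition~\ref{p:rigid}, since standing waves also bifurcate
\cite{PYZ}. It would be interesting to find a comparably short argument in
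that case, or for physical viscosity.

\section{Bifurcation analysis}\label{s:bif}

\subsection{Linear estimates}

For functions on $\R$, define
$|w|_{\pm1,\xi}^2:=\int(1+\xi^2+\zeta^2)^{\pm1}|\hat w(\zeta)|^2\,d\zeta$.

\begin{lemma}\label{l:modes}
Assume {\rm (H0)--(H1)}.

{\rm (a)} There is $R$, independent of small $\eps$, such that
$i\Omega-L_\xi(\eps):H^1\to H^{-1}$ is invertible for all real $(\xi,\Omega)$
with $|(\xi,\Omega)|\ge R$.

{\rm (b)} Fix $\eps$. Let $\Gamma\subset\R^2$ be a closed set, not containing
the origin, on which $D^\eps(\xi,i\Omega)\ne0$. Then $i\Omega-L_\xi$ is
invertible on $\Gamma$, and there is $C$ such that
\begin{equation}\label{res}
|w|_{1,\xi}\le C\,|(i\Omega-L_\xi)w|_{-1,\xi}
\qquad\text{for all }(\xi,\Omega)\in\Gamma,\ w\in H^1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $i\Omega-L_\xi=P+Q$, where $P:=i\Omega+\xi^2-\partial_{x_1}^2$ and
$Qw:=(A^1w)'+i\xi A^2w$. Let $\mu:=(\xi^2+|\Omega|)^{1/2}\ge1$. The symbol of
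$P$ has modulus at least $(\mu^2+\zeta^2)/2$, so Plancherel's theorem gives
\[
|P^{-1}f|_{1,\xi}+\mu|P^{-1}f|_{L^2}\le C|f|_{-1,\xi},
\qquad
|Qw|_{-1,\xi}\le C|w|_{L^2}.
\]
Thus $QP^{-1}$ has norm at most $C/\mu$ with respect to $|\cdot|_{-1,\xi}$. A
Neumann series gives (a), together with \eqref{res} for $|(\xi,\Omega)|\ge R$.
On the compact set $\Gamma\cap\{|(\xi,\Omega)|\le R\}$ the operator is
invertible by (E1), and its inverse is continuous, hence bounded.
\end{proof}

From now on $\eps_0$, $\xi$, $\Omega_0$ are fixed, and $A^j$ and $L_\xi$ are
evaluated at $\eps_0$ unless otherwise indicated. Through
Section~\ref{s:exist} we assume the hypotheses of Proposition~\ref{p:exist}.

For real functions on $\R\times\T$ write $v=\sum_mv_m(x_1)e^{imy}$ and
$v_\perp:=v-v_0$. Set
\[
\nabla:=(\partial_{x_1},\xi\partial_y),\qquad Av:=(A^1v,A^2v),\qquad
\cL v:=\Omega_0v_y-\nabla\cdot\nabla v+\nabla\cdot(Av).
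\]
On the $m$th mode, $\cL$ acts as $im\Omega_0-L_{m\xi}$. In particular
$\cL\Phi=0$. Since $i\Omega_0$ is algebraically simple, there is an adjoint
eigenfunction $\psi$ with $\langle\psi,\phi\rangle=1$; the pairing is linear in
its second argument. Put
\[
\Pi v:=2\Re\big(\langle\psi,v_1\rangle\phi\,e^{iy}\big),\qquad
\nu:=(\bar u^{\eps_0})'(0)\ne0 .
\]

\begin{lemma}\label{l:S}
For $r=(r^1,r^2)\in L^2(\R\times\T)$, the system
\begin{equation}\label{border}
(\cL+\Pi)v_\perp=-\nabla\cdot r_\perp,\qquad
v_0'-A^1v_0=r^1_0,\qquad \nu\cdot v_0(0)=0
\end{equation}
has a unique solution $v=Sr\in H^1(\R\times\T)$. For small $\eta\ge0$, $S$ is
bounded from $X_\eta\times X_\eta$ to $X_\eta$.
\end{lemma}

\begin{proof}
\emph{Solvability.} Let $\cT v$ be the triple of left-hand sides in
\eqref{border}. We claim that $\cT$ is an isomorphism from $H^1(\R\times\T)$
onto $H^{-1}_\perp\times L^2(\R)\times\R$, where $H^{-1}_\perp$ consists of the
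elements of $H^{-1}(\R\times\T)$ with zero mean in $y$. By Parseval's identity
and conjugation, it suffices to invert each mode $m\ge0$ with a uniform bound.

For $m\ge2$, use (C2) and Lemma~\ref{l:modes}(b) with
$\Gamma=\{m(\xi,\Omega_0):m\ge2\}$.

For $m=1$, the operator $i\Omega_0-L_\xi+\phi\langle\psi,\cdot\rangle$ is
Fredholm of index zero. If $w$ is in its kernel, pairing with $\psi$ gives
$\langle\psi,w\rangle=0$. Then $w$ is a multiple of $\phi$, and so $w=0$.

For $m=0$, the matrices $A^1_\pm$ are hyperbolic. Hence
$\partial_{x_1}-A^1:H^1\to L^2$ is Fredholm, and its index is the unstable
dimension of $A^1_-$ minus that of $A^1_+$ \cite{P,S}. By (H2) this index is
$1$, and by transversality the kernel is spanned by $(\bar u^{\eps_0})'$. So
the operator is onto, and the condition $\nu\cdot v_0(0)=0$ removes its kernel.
This proves the claim.

\emph{Weights.} Let $\omega:=\cosh(\eta x_1)$. The operator
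$\omega\cT\omega^{-1}$ is obtained from $\cT$ by replacing $\partial_{x_1}$,
$\phi$, $\psi$ with $\partial_{x_1}-\eta\tanh(\eta x_1)$, $\omega\phi$,
$\psi/\omega$. Since $\phi$ decays exponentially, it converges to $\cT$ in
norm as $\eta\to0$, and so is invertible for small $\eta$. As
$|\omega\nabla\cdot r|_{H^{-1}}\le C|\omega r|_{L^2}$, uniqueness in $H^1$ gives
\begin{equation}\label{H1}
|\omega Sr|_{H^1}\le C|\omega r|_{L^2}.
\end{equation}

\emph{Supremum bound.} Differentiating the second equation of \eqref{border}
and combining it with the first, we find that $v=Sr$ satisfies
\begin{equation}\label{full}
(\cL+\Pi)v=-\nabla\cdot r .
\end{equation}
That is, $\nabla\cdot\nabla v=f+\nabla\cdot g$ with $f:=\Omega_0v_y+\Pi v$ and
$g:=Av+r$. On concentric discs $\mathcal B_1\subset\mathcal B_2$ of radii $1$
and $2$, the interior estimate \cite[Theorem 8.17]{GT}, applied to each
component, reads
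\[
|v|_{L^\infty(\mathcal B_1)}\le
C\big(|v|_{L^2(\mathcal B_2)}+|f|_{L^2(\mathcal B_2)}
+|g|_{L^4(\mathcal B_2)}\big).
\]
Now $H^1(\mathcal B_2)\subset L^4(\mathcal B_2)$, and $\omega$ varies by a
bounded factor on $\mathcal B_2$. Hence
$|\omega v|_{L^\infty}\le C(|\omega v|_{H^1}+|\omega r|_{L^\infty})$, and
\eqref{H1} completes the proof.
\end{proof}

\subsection{Reduced equations}

With $U=\bar u^\eps+v$, equation \eqref{tw} becomes
\begin{equation}\label{pert}
\cL v=-\nabla\cdot(Bv),
\end{equation}
where $Bv=(B^1v,B^2v)$ and $B=B(\eps,\Omega,v)$ is given by
\[
\begin{aligned}
B^1&:=\int_0^1F^1_u(\eps,\bar u^\eps+sv)\,ds-A^1,\\
B^2&:=\int_0^1F^2_u(\eps,\bar u^\eps+sv)\,ds-A^2+\xi^{-1}(\Omega-\Omega_0)I .
\end{aligned}
\]
By (H0), $B$ is $C^1$ from $\R^2\times L^\infty$ to $L^\infty$, and
$B(\eps_0,\Omega_0,0)=0$. Since $\psi\in H^1$, the functional
$\ell(r):=\langle\psi,(\nabla\cdot r)_1\rangle\in\C$ is bounded on $L^2$.

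\begin{lemma}\label{l:red}
Let $v\in X_0$ and $a\in\R$. Then $v$ is a distributional solution of
\eqref{pert} with $\nu\cdot v_0(0)=0$ and $\langle\psi,v_1\rangle=a$ if and
only if
\begin{equation}\label{red}
v=a\Phi+S(Bv),\qquad \ell(Bv)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $r:=Bv\in L^2$. If $v$ solves \eqref{pert}, then
$\nabla\cdot\nabla v\in H^{-1}$, so $v\in H^1$. The mean of \eqref{pert} says
that $v_0'-A^1v_0-r^1_0$ is constant. It lies in $L^2(\R)$, so it is zero.
Since $\Pi v=a\Phi=(\cL+\Pi)(a\Phi)$, the function $v-a\Phi$ solves
\eqref{border}. Pairing the first mode of \eqref{pert} with $\psi$ gives
$\ell(r)=0$.

Conversely, assume \eqref{red}. Pairing the first mode of \eqref{full} with
$\psi$ gives $\langle\psi,(Sr)_1\rangle=-\ell(r)=0$. Thus $\Pi Sr=0$ and
$\langle\psi,v_1\rangle=a$, and \eqref{full} reduces to \eqref{pert}. The
condition on $v_0(0)$ is part of \eqref{border}.
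\end{proof}

\subsection{Construction of transverse waves}\label{s:exist}

\begin{proof}[Proof of Proposition \ref{p:exist}]
Set $v=aV$ in \eqref{red} and divide by $a$:
\begin{equation}\label{ift}
V-\Phi-S\big(B(\eps,\Omega,aV)V\big)=0,\qquad
\ell\big(B(\eps,\Omega,aV)V\big)=0 .
\end{equation}
By Lemma~\ref{l:S}, for small $\eta\ge0$ the left-hand sides define a $C^1$ map
of $(a,\eps,\Omega,V)\in\R^3\times X_\eta$ into $X_\eta\times\C$. It vanishes
at $(0,\eps_0,\Omega_0,\Phi)$, and its derivative in $V$ there is $(I,0)$. At
$a=0$ and $V=\Phi$, its second component equals
\[
i(\Omega-\Omega_0)-
\big\langle\psi,\big(L_\xi(\eps)-L_\xi(\eps_0)\big)\phi\big\rangle .
\]
The first-order perturbation formula for a simple eigenvalue is
$\lambda'(\eps_0)=\langle\psi,\partial_\eps L_\xi(\eps_0)\phi\rangle$. So the
derivative of the second component in $(\eps,\Omega)$ is
\[
(\dot\eps,\dot\Omega)\mapsto i\dot\Omega-\lambda'(\eps_0)\dot\eps ,
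\]
which is an isomorphism $\R^2\to\C$ by (C1). The derivative of \eqref{ift} in
$(V,\eps,\Omega)$ is therefore block triangular and invertible, and the
Implicit Function Theorem gives the required $C^1$ curve. Since
$X_\eta\subset X_0$, local uniqueness shows that the curves for $\eta>0$ and
$\eta=0$ coincide near $a=0$.

By Lemma~\ref{l:red}, $U^a$ is a bounded weak solution of \eqref{tw}, and it is
classical by interior elliptic regularity. Its first Fourier mode satisfies
$\langle\psi,U^a_1\rangle=a$, so its least period is $2\pi$ when $a\ne0$.

Now let $U$ be any solution with $U-\bar u^\eps\in L^2$ satisfying
\eqref{near}. The function $s\mapsto\nu\cdot(\bar u^\eps(s)-\bar u^\eps(0))$
has derivative at least $|\nu|^2/2$ near $s=0$. By the Intermediate Value
Theorem, $\nu\cdot(U_0(s)-\bar u^\eps(0))=0$ for some $s=O(\theta_0)$. After
translating $U$ by $s$ in $x_1$, and suitably in $y$, the difference
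$v:=U-\bar u^\eps\in X_0$ satisfies
\[
|v|_{L^\infty}\le C\theta_0,\qquad \nu\cdot v_0(0)=0,\qquad
a:=\langle\psi,v_1\rangle\in[0,C\theta_0].
\]
Since $|B|_{L^\infty}\le C\theta_0$, equation \eqref{red} gives
$|v-a\Phi|_{X_0}\le C\theta_0|v|_{X_0}$. For small $\theta_0$ it follows that
\[
|v-a\Phi|_{X_0}\le C\theta_0\,a .
\]
If $a=0$, then $v=0$. Otherwise $(a,\eps,\Omega,v/a)$ solves \eqref{ift} and
lies within $C\theta_0$ of $(0,\eps_0,\Omega_0,\Phi)$ in $\R^3\times X_0$, so
it lies on the curve.
\end{proof}

\subsection{Periodic solutions are transverse waves}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
\emph{The axial drift vanishes.} Let $m(x_1)$ and $f(x_1)$ be the averages over
$(x_2,t)$ of $\bu-\bar u^\eps$ and $F^1(\eps,\bu)-F^1(\eps,\bar u^\eps)$. Both
lie in $L^2(\R)$. Averaging the equation for $\bu$ shows that
$m'+\sigma_1m-f+\sigma_1\bar u^\eps$ is constant. Testing against a bump
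function translated to $\pm\infty$ gives $\sigma_1u^\eps_+=\sigma_1u^\eps_-$.
The dimension count in (H2) forces $u^\eps_+\ne u^\eps_-$, so $\sigma_1=0$.

\emph{Frequencies.} As a function of $(x_2,t)$, $u$ now has the periods
$(2M,0)$ and $(\sigma_2T,T)$. It therefore has a Fourier expansion in the
exponentials $e^{i(\xi'x_2+\Omega't)}$ with
\begin{equation}\label{lattice}
\xi'\in(\pi/M)\Z,\qquad \Omega'+\sigma_2\xi'\in(2\pi/T)\Z .
\end{equation}
We may assume $\kappa<\min(\pi/M,\pi/T_{\max})$. Let $\Gamma$ be the complement
in $\R^2$ of the three open discs of radius $\kappa$ about $(0,0)$ and
$\pm(\xi,\Omega_0)$. By (C3), estimate \eqref{res} holds on $\Gamma$ at
$\eps_0$, with a constant that does not depend on $u$, $\sigma$, or $T$. The
only points \eqref{lattice} outside $\Gamma$ are the origin and at most one
pair $\pm(\xi,\Omega)$ with $|\Omega-\Omega_0|<\kappa$. If there is no such
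pair, put $\Omega:=\Omega_0$.

\emph{Comparison with translates.} Take any $(\alpha,\tau)\in\R^2$ with
$\xi\alpha+\Omega\tau\in2\pi\Z$, and set
\[
w(x,t):=u(x_1,x_2+\alpha,t+\tau)-u(x,t).
\]
Its Fourier coefficients are those of $u$ multiplied by
$e^{i(\xi'\alpha+\Omega'\tau)}-1$. This factor vanishes at the origin and at
$\pm(\xi,\Omega)$, so \emph{all frequencies of $w$ lie in $\Gamma$}. Also, $w$
is square integrable over $\R$ times a period cell. Subtracting the equations
for $u$ and its translate gives
\[
w_t-\Delta_xw+\sum_j(A^jw)_{x_j}=-\sum_jg^j_{x_j},\qquad
g^j:=\Big(\int_0^1F^j_u(\eps,u+sw)\,ds-A^j\Big)w ,
\]
with $|g|\le C\theta_1|w|$ pointwise. At frequency $(\xi',\Omega')$, the
coefficients $\tilde w,\tilde g\in L^2(\R)$ satisfy
\[
(i\Omega'-L_{\xi'})\tilde w=-(\tilde g^1)'-i\xi'\tilde g^2 .
\]
This implies $\tilde w\in H^1$, and then \eqref{res} gives
$|\tilde w|_{L^2}\le C|\tilde g|_{L^2}$. By Parseval's identity,
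\[
|w|_{L^2}\le C|g|_{L^2}\le C\theta_1|w|_{L^2}.
\]
For small $\theta_1$ we conclude that $w=0$.

Thus $u$ depends on $(x_2,t)$ only through $\xi x_2+\Omega t$ modulo $2\pi$.
That is, $u=U(x_1,\xi x_2+\Omega t)$ with $U(x_1,y):=u(x_1,y/\xi,0)$. Finally,
$U-\bar u^\eps\in L^2$ by \eqref{class} and Fubini's theorem.
\end{proof}

\end{document}
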